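# Lifting Contact Structures along Arbitrary Finite Coverings of Seifert Fibred L-Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Roso showed that, along a regular covering of prime order between elliptic manifolds, the homotopy class of the lift of a tight contact structure decides whether the lift is tight. This article removes both hypotheses on the covering and extends the result to all small Seifert fibred L-spaces. For Seifert fibred L-spaces over $S^2$ with any number of singular fibres, Roso's criterion for the non-vanishing of the lifted contact invariant is proved for every regular covering, whatever its deck group. Finally, the criterion is shown to be false for general finite coverings of L-spaces: the lift of a Stein fillable structure can satisfy it and be overtwisted.

## 1. Introduction

A tight contact structure may become overtwisted in a finite covering, and it is usually hard to tell whether it does. On L-spaces there is a numerical test. For a contact structure $\xi$ on a rational homology sphere $Y$, define the *defect*
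$$\delta(\xi)=d_3(\xi)+\tfrac12-d(Y,\mathfrak s_\xi),$$
where $d_3$ is the invariant of Gompf (1998) and $d$ is the Ozsváth–Szabó correction term. The defect depends only on the homotopy class of $\xi$. If $Y$ is an L-space and the contact invariant $c(\xi)$ is non-zero, then $\delta(\xi)=0$ for degree reasons.

Roso (2023a, Theorem 1.2) discovered that this necessary condition can be sufficient for a lift. If $\pi$ is a regular covering of prime order between minimal L-spaces, then $c(\xi)\neq0$ and $\delta(\pi^*\xi)=0$ imply $c(\pi^*\xi)\neq0$. For such coverings of elliptic manifolds, it follows that the lift of a tight structure is isotopic to any tight structure to which it is homotopic (ibid., Theorem 1.3). Roso (2023b) extended the criterion to elementary abelian $p$-groups acting freely on mod $p$ L-spaces. Both proofs use localization in equivariant Seiberg–Witten Floer cohomology, which accounts for the restriction on the group. For lens spaces, Fossati (2019) studied particular coverings of composite order by other means.

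The main result of this article places no restriction on the order or on the group. The Euler number $e$ is taken to be negative for links of singularities.

**Theorem 1.1:** Let $Y$ be Seifert fibred over $S^2$, let $\pi:\tilde Y\to Y$ be a finite covering by an L-space, and let $\xi$ be a contact structure on $Y$ with lift $\tilde\xi$.

(a) If $c(\tilde\xi)\ne0$, then $c(\xi)\neq0$.

(b) If $c(\xi)\neq0$, then $\delta(\tilde\xi)\geq0$.

(c) Suppose that $\pi$ is regular, or that $Y$ has at most three singular fibres, or that $e(Y)<0$. Then $c(\tilde\xi)\neq0$ if and only if $c(\xi)\neq0$ and $\delta(\tilde\xi)=0$.

Call a manifold *small Seifert* if it fibres over $S^2$ with at most three singular fibres. Every elliptic manifold is a small Seifert L-space. On such L-spaces, tight structures have non-zero invariant and are determined by their $\mathrm{Spin}^c$ structures (Honda 2000a; Giroux 2000; Wu 2006; Ghiggini, Lisca & Stipsicz 2006; Ghiggini 2008; Matkovič 2018). Theorem 1.1 therefore gives the unrestricted form of Roso's theorem on elliptic manifolds.

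**Corollary 1.2:** Let $\pi:\tilde Y\to Y$ be *any* finite covering between small Seifert L-spaces, and let $\xi$ be tight. Then $\tilde\xi$ is tight if and only if $\delta(\tilde\xi)=0$. Moreover, $\tilde\xi$ is isotopic to a given tight structure if and only if it is homotopic to it.

For lens spaces, the answer can be read off a continued fraction (Corollary 6.5).

One would hope for the criterion to hold for all finite coverings between L-spaces. It does not.

**Theorem 1.3:** In each of the following cases, there are a finite covering $\tilde Y\to Y$ between L-spaces and a strongly fillable $\xi$ on $Y$ with the stated properties.

(a) $Y$ fibres over $S^2$ with four singular fibres, the degree is $3$, $\delta(\tilde\xi)=0$ and $c(\tilde\xi)=0$.

(b) $Y$ and $\tilde Y$ are the Hantzsche–Wendt manifold, the degree is $5$, $\delta(\tilde\xi)=0$ and $c(\tilde\xi)=0$.

(c) $Y$ is a graph manifold, the degree is $6$ and $\delta(\tilde\xi)<0$.

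(d) $\xi$ is Stein fillable, $\delta(\tilde\xi)=0$ and $\tilde\xi$ is overtwisted.

Thus the hypothesis in Theorem 1.1(c) cannot be dropped. Regularity is also needed in Roso's theorem, even for minimal L-spaces and prime degree. One case is not settled here: regular coverings of L-spaces that do not fibre over $S^2$, with a deck group that is not elementary abelian.

The proofs use no equivariant Floer theory. A covering extends to a map between resolutions of surface singularities, and the defect of the lift becomes a sum of non-negative terms in the intersection lattice. The vanishing of these terms is then translated into contact geometry. The lattice methods are those of Némethi (2005), and the normal forms are due to Lutz, Giroux, Honda and Massot. The two cobordism arguments adapt ideas of Lisca & Stipsicz (2007a, 2007b).

## 2. Review of the Contact Invariant and of Plumbings

This section collects the standard material needed later. Contact structures are positive and cooriented, and Floer homology has $\mathbb Z/2$ coefficients. *Fillable* means weakly symplectically fillable. The standard structure on $S^3$ has $d_3=-\frac12$.

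**Remark 2.1:** The class $c(\xi)\in HF^+(-Y,\mathfrak s_\xi)$ of Ozsváth & Szabó (2005) has degree $-d_3(\xi)-\frac12$, is killed by $U$, and vanishes if $\xi$ is overtwisted. On a rational homology sphere it is non-zero if $\xi$ is fillable (Ohta & Ono 1999; Ghiggini 2006).

If $(Y',\xi')$ results from Legendrian surgery on $(Y,\xi)$, then the trace, with its canonical $\mathrm{Spin}^c$ structure, induces a map $F^+:HF^+(-Y')\to HF^+(-Y)$ sending $c(\xi')$ to $c(\xi)$ (Ghiggini 2006). Attaching Weinstein handles preserves fillability (Etnyre & Honda 2002).

**Lemma 2.2:** (cf. Lisca & Stipsicz 2007a, Theorem 1.2) Let $(Y',\xi')$ result from Legendrian surgery on $(Y,\xi)$ with trace $W$, and suppose that both are L-spaces.

(a) If $b^+(W)>0$, then $c(\xi)=0$.

(b) If $b^+(W)=0$, $c(\xi')\neq0$ and $\delta(\xi)=0$, then $c(\xi)\ne0$.

**Proof:** For an L-space, $HF^\infty\to HF^+$ is onto. The map $F^\infty$ is zero in case (a) and an isomorphism in case (b) (Ozsváth & Szabó 2003, 2006). Hence $F^+$ is zero in case (a) and onto in case (b). In case (b), the target is non-zero in the degree of $c(\xi)$, and $c(\xi')$ generates the source in the corresponding degree. **QED**

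**Definition 2.3:** Let $X$ be a negative definite plumbing of spheres $E_v$ along a tree, with *weights* $b_v=-E_v^2$, and let $M=\partial X$. Then $M$ is a union of circle bundles $M_v\to\Sigma_v$ and of *necks* $T^2\times[0,1]$, one for each edge. Here $\Sigma_v$ is a sphere with $\deg v$ holes, and the fibre $f_v$ is the oriented meridian of $E_v$.

Let $L=H_2(X)$, with dual lattice $L'\subset L\otimes\mathbb Q$. Define $Z\in L'$ by $Z\cdot E_v=2-b_v$, and put
$$E=\sum E_v,\qquad \Lambda=Z-E,\qquad q(y)=\tfrac12\,y\cdot(Z-y),\qquad \operatorname{ex}(y)=q(y)-\min_{y+L}q .$$
Call $y\in L'$ *minimal* if $\operatorname{ex}(y)=0$, and *antinef* if $y\cdot E_v\le0$ for all $v$. Antinef classes have non-negative coefficients. One has
$$q(y+l)=q(y)+q(l)-y\cdot l,\qquad q(Z-y)=q(y),\qquad q(E_v)=q(E)=1. \tag{1}$$
Let $\mathfrak s_y$ be the restriction to $M$ of the $\mathrm{Spin}^c$ structure with Chern class $Z-2y$.

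Regard $X$ as the resolution of a normal surface singularity, and let $\xi_0$ be the canonical contact structure of its link $M$. It induces $\mathfrak s_0$. Up to homotopy, it is positively transverse to the vector field $\nu_0$ which equals $f_v$ on $M_v$ and interpolates linearly across the necks.

**Definition 2.4:** Write a Seifert manifold over $S^2$ as $Y=(\Sigma\times S^1)\cup V_1\cup\dots\cup V_n$. The $V_i$ are fibred solid tori, some possibly about regular fibres. Measure slopes on $\partial V_i$ so that the section has slope $0$, the fibre has slope $\infty$, and contact structures turn towards larger slopes as one approaches the core.

If $\mu_i$ is the slope of the meridian, then $e=-\sum\mu_i$. Two regular fibres have linking number $-1/e$. When $e<0$, $Y$ bounds a star-shaped plumbing as above, with central vertex $0$. The regular fibre is then $f_0$, and $\xi_0$ is homotopic to the plane field transverse to the Seifert fibres. If the legs have weights at least $2$, then $b_0=\sum\lceil\mu_i\rceil$.

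**Theorem 2.5:** (Artin 1966; Pinkham 1977; Némethi 2005, 2017) The following are equivalent: $M$ is an L-space; $X$ is *rational*, that is, $H^1(X,\mathcal O)=0$; $q(l)\geq1$ for all $0<l\in L$. They hold if $b_v\geq\deg v$ for all $v$. For a Seifert manifold with $e<0$, they are equivalent to
$$\sum_i\lfloor k\mu_i\rfloor\geq-1\quad\text{for all integers }k\geq0. \tag{2}$$
If $X$ is rational, then
$$d(M,\mathfrak s_y)=d_3(\xi_0)+\tfrac12-2\min_{y+L}q. \tag{3}$$

In particular, a Seifert manifold over $S^2$ with given singular fibres is an L-space once $|e|$ is large.

## 3. The $d_3$ Invariant and Finite Coverings

The $d_3$ invariant transforms in a complicated way under coverings, but differences of $d_3$ invariants do not. All plane fields will therefore be compared with $\xi_0$.

**Remark 3.1:** Let $\nu,\nu'$ be non-vanishing vector fields in general position on a rational homology sphere. Let $C_\pm$ be the oriented links along which $\nu'$ is a positive or a negative multiple of $\nu$. Up to universal signs, the $\mathrm{Spin}^c$ structures differ by the dual of $C_-$, and the $d_3$ invariants differ by $\operatorname{lk}(C_+,C_-)$ (Lescop 2015). Hence a covering between rational homology spheres multiplies differences of $d_3$ invariants by its degree.

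**Lemma 3.2:** Let $X$ be rational, and let $\eta=\ker\alpha$ be a contact structure on $M$ or on $-M$. Suppose that $\alpha$ is circle-invariant on each $M_v$, that $h_v=\alpha(f_v)$ has no zero on $\partial\Sigma_v$, and that $\eta$ is nowhere tangent to the tori of the necks. Put
$$\Gamma_v=h_v^{-1}(0),\qquad \Sigma_v^\pm=\{\pm h_v\geq0\},$$
and define $x\in L'$ by $x\cdot E_v=\chi(\Sigma_v^-)$. Then
$$\delta(M,\eta)=1-\operatorname{ex}(x)-\operatorname{ex}(x+E),\qquad \delta(-M,\eta)=\operatorname{ex}(x)+\operatorname{ex}(x+E).$$
A bivalent vertex may be treated as part of a neck, in which case $x\cdot E_v=0$.

**Proof:** Choose a vector field $\nu$ with $\alpha(\nu)>0$ which is transverse to the tori of the necks and invariant on each $M_v$. Near $\Gamma_v$ take the Reeb field, whose projection is non-zero and tangent to $\Gamma_v$. Elsewhere make the projection to $\Sigma_v$ generic.

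Then $\nu$ is parallel to $\nu_0$ exactly over the zeros of the projection, with the sign of $h_v$. By the Poincaré–Hopf theorem, $C_\pm$ consists algebraically of $\chi(\Sigma_v^\pm)$ fibres of each $M_v$. The linking matrix of the $f_v$ in $M$ is minus the inverse of the intersection matrix, and $\chi(\Sigma_v^+)=(\Lambda-x)\cdot E_v$. Hence
$$\mathfrak s_\eta=\mathfrak s_x,\qquad d_3(M,\eta)=d_3(\xi_0)-x\cdot(\Lambda-x).$$
The first sign is fixed by the case $\nu\simeq-\nu_0$. The second is fixed by the mirror image of the standard structure on $S^3$, which is Hopf-invariant with $\Gamma$ the equator and has $d_3=\frac12$.

By (1), $x\cdot(\Lambda-x)=q(x)+q(x+E)-1$, so (3) gives the first formula. Both $d_3$ and $d$ change sign with the orientation, which gives the second. **QED**

**Remark 3.3:** Let $\pi:\tilde M\to M$ be a finite covering by a rational homology sphere. It extends to a finite map of normal singularities. The normalized pullback of $X$ has only cyclic quotient singularities, over the double points of $E$. Their Hirzebruch–Jung resolution gives a plumbing $\tilde X$ for $\tilde M$ and a proper holomorphic map $\varphi:\tilde X\to X$. If $X$ is star-shaped, so is $\tilde X$.

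The *old* vertices of $\tilde X$ correspond to the components of the $\pi^{-1}(M_v)$. The *new* vertices form chains contracted by $\varphi$. On a lifted neck, their fibres subdivide the cone spanned by the lifts of $f_v$ and $f_w$.

The map $\varphi^*$ multiplies intersection numbers by the degree and preserves antinef classes. Moreover,
$$\pi^*\xi_0\simeq\tilde\xi_0,\qquad \pi^*\mathfrak s_y=\mathfrak s_{\varphi^*y},\qquad \tilde Z=\varphi^*Z-R,\qquad \tilde\Lambda=\varphi^*\Lambda .$$
The last two identities are the ordinary and the logarithmic ramification formulae. The divisor $R\in\tilde L$ is effective. Its support consists of the new vertices and of those old vertices whose fibres cover $f_v$ more than once.

**Lemma 3.4:** If $\tilde X$ is rational, then so is $X$, and $y\in L'$ is minimal whenever $\varphi^*y$ is.

**Proof:** Pullback and trace make $\mathcal O_X$ a summand of $\varphi_*\mathcal O_{\tilde X}$, and $K_X$ a summand of $\varphi_*K_{\tilde X}$. So for every line bundle $\mathcal F$ there are injections
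$$H^1(\mathcal F)\hookrightarrow H^1(\varphi^*\mathcal F),\qquad H^1(K_X\otimes\mathcal F)\hookrightarrow H^1(K_{\tilde X}\otimes\varphi^*\mathcal F).$$
In particular, $X$ is rational.

On a rational resolution, $H^1(\mathcal O(-y))=0$ if and only if $q(y+l)\geq q(y)$ for all $0\le l\in L$. Indeed, $q(y+l)-q(y)=\chi(\mathcal O_l(-y))$, which gives one implication. For the other, add to $y$ curves $E_v$ with $y\cdot E_v>0$ until it becomes antinef. By (1), each step has $y\cdot E_v=1$, and so does not change $H^1$. For antinef $y$ the group vanishes (Lipman 1969, Theorem 12.1).

Splitting an element of $L$ into its positive and negative parts and using (1), one concludes that $y$ is minimal if and only if $H^1(\mathcal O(-y))=H^1(K_X(y))=0$. The two injections finish the proof. **QED**

In the situation of Theorem 1.1, it follows that $Y$ and all intermediate coverings are L-spaces.

## 4. Twisting Numbers

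The *twisting number* $t(\xi)\le 0$ is the largest non-positive twisting, relative to the fibration, of a regular fibre made Legendrian by an isotopy. This section shows that, on a Seifert fibred L-space $Y$ over $S^2$, the sign of $e$ determines the twisting number of the structures that matter.

**Lemma 4.1:** If $e<0$ and $t(\xi)=0$, then $c(\xi)=0$.

**Proof:** Legendrian surgery on $k$ parallel fibres of twisting zero raises $e$ by $k$, so it yields an L-space when $k$ is large. The sum of the $k$ handles has square $-k-k^2/e>0$. Apply Lemma 2.2(a). **QED**

**Definition 4.2:** A contact structure is of *cotangent type* if $\Sigma\times S^1$ is the cosphere bundle $ST^*\Sigma$ with its canonical structure, each $V_i$ is tight, and $\theta_i:=\mu_i-s_i>0$. Here $s_i\in\mathbb Z$ is the slope of the conormal lift of the $i$th boundary circle, which is the dividing slope of $\partial V_i$. One has $\sum s_i=\chi(\Sigma)=2-n$.

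**Lemma 4.3:** Let $\xi$ be tight with $t(\xi)<0$. Then $e<0$. If $Y$ has at least three singular fibres, then $\xi$ is isotopic to a structure of cotangent type.

**Proof:** Let $t(\xi)=-k$. By the normal form of Giroux (2001) and Massot (2008), one may assume that all fibres over $\Sigma$ are Legendrian with twisting $-k$. Then $\Sigma\times S^1$ is a $k$-fold fibrewise covering of $ST^*\Sigma$. The dividing slopes $s_i$ of the $\partial V_i$ thus satisfy $ks_i\in\mathbb Z$ and $\sum ks_i=2-n$.

Every slope from $s_i$ up to, but excluding, $\mu_i$ occurs on a convex torus in $V_i$ with two dividing curves (Honda 2000a). A fibre ruling such a torus has twisting equal to minus the denominator of the slope. Hence $s_i<\mu_i$, and $[s_i,\mu_i)$ contains no fraction with denominator less than $k$.

It follows that $\sum\lceil k\mu_i\rceil\geq\sum(ks_i+1)=2$. If $e>0$, this contradicts (2) for $-Y$. So $e<0$.

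With at least three singular fibres, (2) gives $\sum\lceil\mu_i\rceil\geq2$. Suppose that $k\geq2$. Then $s_i\notin\mathbb Z$, and
$$\lceil\mu_i\rceil+\lceil(k-1)\mu_i\rceil=\lceil s_i\rceil+\lceil(k-1)s_i\rceil=ks_i+1 .$$
Summing gives $\sum\lceil(k-1)\mu_i\rceil\le0$, contrary to $\sum\mu_i>0$. Hence $k=1$. **QED**

A lens space always has a fibration with $e>0$ and at most two singular fibres. It therefore suffices to prove Theorem 1.1 when $e>0$, and when $e<0$ with at least three singular fibres.

## 5. Positive Euler Number

Here $Y=-M$, where $M$ bounds a star-shaped plumbing. The plan is to put $\xi$ in a locally invariant form, which lifts to every covering and whose defect is given by Lemma 3.2. Because the orientation is reversed, the contact planes on a neck from $v$ to $w$ turn from $f_v$ towards $f_w$ through the cone which these classes span.

**Definition 5.1:** A contact form on $Y$ is *adapted* if the following hold.

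(i) It is circle-invariant on each $M_v$, and each $\Gamma_v$ is non-empty.

(ii) It is $T^2$-invariant near each neck, and $\alpha(f_v)$ and $\alpha(f_w)$ have opposite signs there.

**Lemma 5.2:** (cf. Lutz 1977) Any decompositions $\Sigma_v=\Sigma_v^+\cup\Sigma_v^-$ along non-empty closed multicurves, with opposite signs at the two ends of each neck, arise from an adapted structure. This structure is unique up to isotopy.

The form may be prescribed on the necks and near the $\Gamma_v$. On a component of $\Sigma_v\setminus\Gamma_v$, it may be prescribed on collars of all boundary circles but one, provided that the remaining circle belongs to $\Gamma_v$.

**Proof:** For a single vertex the classification is Lutz's theorem. Write $\alpha=h\,dt+\beta$ on $M_v$, using a connexion form in place of $dt$ if the bundle is non-trivial. In a trivialization, the contact condition is $h\,d\beta+\beta\wedge dh>0$, which off $\Gamma_v$ says that $d(\beta/h)>0$.

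By Stokes' theorem, a form given on collars extends over a component of $\Sigma_v\setminus\Gamma_v$ if $\beta/h$ has positive integral over the boundary of what remains. This integral tends to $+\infty$ as the collar of a circle of $\Gamma_v$ shrinks. This proves the existence statements.

For fixed functions $h_v$ and fixed forms on the necks, the admissible $\beta$ form a non-empty convex set. These fixed data range over a connected space. A partition of unity along a path of data thus joins any two adapted forms with the same decompositions, and Gray's theorem applies. **QED**

**Lemma 5.3:** Suppose that the legs have weights at least $2$.

(a) A tight structure with $t(\xi)=0$ is isotopic to an adapted one with $\Gamma_v$ connected for all $v\ne0$.

(b) If $b_0$ is at least the number of legs, an adapted structure with all $\Gamma_v$ connected is Stein fillable.

**Proof:** (a) Vertical annuli to a fibre of twisting zero provide bypasses which thicken each $V_i$ until its two dividing curves are fibres. The structure on $\Sigma\times S^1$ is then isotopic to a circle-invariant one (Honda 2000b, §4; Giroux 2001).

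Along a leg, the classes $f_0,\dots,f_l$ and the meridian $f_{l+1}$ satisfy $f_{j-1}+f_{j+1}=b_jf_j$. Since $b_j\ge2$, they form a shortest path in the Farey graph. By Honda (2000a), the tight structures on $V_i$ are therefore exactly the stacks of basic slices from $f_{j-1}$ to $f_j$, for $1\le j\le l$, with arbitrary signs, closed off by a standard Legendrian neighbourhood.

Such a basic slice is a $T^2$-invariant layer whose boundary tori have been made convex through tori invariant under $f_{j-1}$ and $f_j$ respectively. Its sign is its coorientation. The final solid torus is $f_l$-invariant, with $\Gamma$ a diameter. Matching the characteristic foliations of adjacent pieces preserves invariance, since it is done by linear interpolation. The union is adapted, and each $\Gamma_j$ with $j\geq1$ is a circle made of two arcs.

(b) By Lemma 5.2, the structure is assembled from such stacks, with the circle $\Gamma_0$ running once through each hole. The central piece is then the complement of standard neighbourhoods of equatorial fibres in the tight $S^2\times S^1$. So $\xi$ is obtained by contact $1/\mu_i$ surgeries on these fibres. The hypothesis on $b_0$ allows a section for which every $\mu_i$ is negative. Negative contact surgeries are sequences of Legendrian surgeries (Ding & Geiges 2004). **QED**

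**Proposition 5.4:** Let $\xi$ be an adapted structure on an L-space, with no condition on the weights.

(a) If all $\Gamma_v$ are connected and $\delta(\xi)=0$, then $c(\xi)\neq0$.

(b) If $\Gamma_0$ is disconnected, then $c(\xi)=0$.

**Proof:** A fibre over $\Gamma_v$ is Legendrian of twisting zero and has an invariant standard neighbourhood. Legendrian surgery on it raises $b_v$ by one and gives an adapted structure with the same decompositions.

(a) Raise all weights until $b_v\geq\max(2,\deg v)$. The result is an L-space, and it is Stein fillable by Lemma 5.3(b). The intersection form of the trace is $-I$ plus the linking matrix of the fibres in $-M$. That linking matrix is negative semidefinite, so Lemma 2.2(b) applies.

(b) Suppose that $c(\xi)\neq0$. Raising $b_0$ preserves this, so assume that $e$ is large.

Some component $\Omega$ of $\Sigma_0\setminus\Gamma_0$ abuts on two circles of $\Gamma_0$. Call one of them $\gamma$, and take $\alpha$ to be $T^2$-invariant near $\gamma$. Orient the tori so that the planes turn anticlockwise as one crosses $\gamma$ into $\Omega$, and write $f=f_0$. Just before $\gamma$, the planes pass through a class $\sigma$ with $\sigma\cdot f=1$. By Lemma 5.2, they may be taken to turn past $2f-\sigma$ in a collar inside $\Omega$.

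Perform Legendrian surgery on closed leaves in the classes $u_1=\sigma$ and $u_2=\sigma-2f$. Surgery on $u$ reglues the far side by $\tau_u(z)=z+(u\cdot z)u$, and
$$\tau_{u_1}\tau_{u_2}(f)=-f,\qquad\tau_{u_1}\tau_{u_2}(\sigma)=-(\sigma+4f).$$
Each side is Seifert fibred over a disc, so it has an involution acting by $-1$ on its boundary. The result of the surgery is therefore a Seifert manifold with the same singular fibres and Euler number $e-4$. It is an L-space.

Let $\lambda_1,\lambda_2$ be the rational longitudes of the near and far sides, scaled so that $\lambda_i\cdot f=1$. Put $a=\lambda_1\cdot\sigma$ and $b=\lambda_2\cdot\sigma$, so that $e=b-a$. For curves on parallel tori, with $u$ on the near side of $u'$,
$$\operatorname{lk}(u,u')=-(\lambda_1\cdot u)(\lambda_2\cdot u')/e .$$
Indeed, the left side is bilinear, vanishes if $u=\lambda_1$ or $u'=\lambda_2$, and equals $-1/e$ on fibres. The intersection form of the trace thus has determinant
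$$\Big(1+\frac{ab}e\Big)\Big(1+\frac{(a-2)(b-2)}e\Big)-\frac{a^2(b-2)^2}{e^2}=\frac{4-e}{e}<0 .$$
So $b^+=1$, contradicting Lemma 2.2(a). **QED**

**Proof of Theorem 1.1 for $e>0$:** In each part one may assume that $\xi$ is tight. By Lemmata 4.3 and 5.3, it is adapted, with $\Gamma_v$ connected for $v\neq0$.

Use Lemma 5.2 to make the planes on each neck sweep through the fibres of all new vertices of $\tilde X$ over that neck. Then $\tilde\xi$ is adapted to $\tilde X$. At an old vertex, $\tilde\Gamma_v$ is the preimage of $\Gamma_v$. At a new vertex, it is the core of an annulus. Since Euler characteristics multiply under coverings, $\tilde x=\varphi^*x$. By Lemma 3.2 and (1),
$$\delta(\tilde\xi)=\operatorname{ex}(\varphi^*x)+\operatorname{ex}\big(\varphi^*(\Lambda-x)\big).$$
This proves (b).

If $c(\tilde\xi)\neq0$, then both terms vanish, so $\delta(\xi)=0$ by Lemma 3.4. Moreover, $\tilde\Gamma_0$ is connected by Proposition 5.4(b), and hence so is $\Gamma_0$. Proposition 5.4(a) now proves (a).

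For (c), it remains to show that $c(\xi)\neq0$ and $\delta(\tilde\xi)=0$ imply $c(\tilde\xi)\ne0$. Under these assumptions $\Gamma_0$ is connected, and $\tilde x$, $\tilde x+\tilde E$ and $\tilde\Lambda-\tilde x$ are minimal. By (1),
$$\chi(\tilde\Sigma_v^\pm)\le1\quad\text{for all }v,\qquad\qquad\sum_v\chi(\tilde\Sigma_v^-)=\tilde x\cdot\tilde E=1 .$$

Consider an old vertex on a leg. Its curve $\tilde\Gamma_v$ can be disconnected only if $\Gamma_v$ bounds a disc in the annulus $\Sigma_v$. That disc is all of $\Sigma_v^+$ or all of $\Sigma_v^-$, so the inequality allows it only one preimage. Thus $\tilde\Gamma_v$ is connected for every $v\neq0$.

Let $n_v^\pm$ be the number of components of $\tilde\Sigma_v^\pm$, and let $\iota_v$ be the number of holes in $\tilde\Sigma_v^-$. Since $\tilde\Sigma_v$ is planar,
$$\chi(\tilde\Sigma_v^-)=1+n_v^--n_v^+-\iota_v. \tag{4}$$
Each edge of the tree contributes exactly once to $\sum\iota_v$. Summing (4) therefore gives $n_0^+=n_0^-$. Call this number $m$, so that $\tilde\Gamma_0$ has $2m-1$ components.

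If $\pi$ is regular, the deck group permutes the components of $\tilde\Sigma_0^+$ transitively. Then $m$ divides $2m-1$, so $m=1$. If $Y$ has at most three singular fibres, one side of $\Gamma_0$ contains at most one hole. The other side then carries $\pi_1(\Sigma_0)$ and has connected preimage, so again $m=1$. In both cases Proposition 5.4(a) gives $c(\tilde\xi)\neq0$. **QED**

## 6. Negative Euler Number

In this case the relevant contact structures bound Stein structures on the plumbing itself. The vanishing of the defect will force the covering to be unramified on enough of the plumbing for a filling to be built upstairs.

**Remark 6.1:** The boundary of the Stein domain $D^*\Sigma$ is the union of $ST^*\Sigma$ and of standard neighbourhoods of the Legendrian link $\partial\Sigma$. A structure $\xi$ of cotangent type is obtained by contact $(-\theta_i)$-surgeries on this link. By Ding & Geiges (2004, 2009), each is a Legendrian surgery on a chain. The first knot of the chain is the boundary circle, stabilized $\lceil\theta_i\rceil-1$ times. Each further knot is a stabilized small meridian of its predecessor.

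The first knots complete $D^*\Sigma$ to a disc bundle over $S^2$ of Euler number $-\sum\lceil\mu_i\rceil$. So $\xi$ bounds a Stein structure on the star-shaped plumbing $X$, with $b_v-2$ stabilizations at each vertex $v$. The 2-handles at $v$ have belt circle $f_v$.

Let $-P\cdot E_v$ and $-N\cdot E_v$ count the stabilizations of the two signs at $v$, labelled so that the Chern class is $P-N$. Then $P$ and $N$ are antinef, and
$$P+N=Z,\qquad\mathfrak s_\xi=\mathfrak s_N,\qquad d_3(\xi)=d_3(\xi_0)-P\cdot N .$$
Call a set of vertices *pure* if $P\cdot E_v=0$ throughout it or $N\cdot E_v=0$ throughout it. In a covering, use $\tilde P=\varphi^*P$ and $\tilde N=\varphi^*N$ in this definition.

**Proposition 6.2:** Let $\xi$ be of cotangent type with $e<0$, and let $\tilde Y\to Y$ be a finite covering by an L-space. Then $\delta(\tilde\xi)\geq0$. If equality holds, every connected component of the support of $R$ is pure.

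**Proof:** First, if $D\in\tilde L'$ is antinef and $y\in D+\tilde L$ is minimal, then $y\le D$. To see this, write $y=D+l-l'$ with $l,l'\geq0$ of disjoint supports. By (1),
$$q(y)-q(D-l')=q(l)-D\cdot l+l'\cdot l\geq q(l),$$
so $l=0$ by Theorem 2.5.

Among the minimal elements of $\tilde N+\tilde L$, choose $y$ with the largest sum of coefficients. Then $q(y+\tilde E_v)>q(y)$ for all $v$, so $y$ is antinef. The class $\tilde Z-y$ is minimal in $\tilde P+\tilde L$. Hence
$$y=\tilde N-A,\qquad\tilde Z-y=\tilde P-B,\qquad A,B\geq0,\qquad A+B=R.$$
By (3) and Remarks 3.1 and 3.3,
$$\delta(\tilde\xi)=-\tilde P\cdot\tilde N+2q(y)=-A\cdot\tilde P-B\cdot y\geq0. \tag{5}$$

Suppose that equality holds. Then $A_v>0$ implies $\tilde P\cdot\tilde E_v=0$, and $B_v>0$ implies $y\cdot\tilde E_v=0$.

Let $v$ lie in the support of $R$, with $A_v=0$. Then $B_v>0$, so $\tilde N\cdot\tilde E_v=A\cdot\tilde E_v$. The left side is non-positive and the right side is non-negative. Thus $\tilde N\cdot\tilde E_v=0$, and $A$ vanishes at every neighbour of $v$. On a component of the support of $R$, therefore, either $A$ vanishes identically and $\tilde N\cdot\tilde E_v=0$ throughout, or $A$ is everywhere positive and $\tilde P\cdot\tilde E_v=0$ throughout. **QED**

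**Lemma 6.3:** Let $X$ be rational, and let $\xi$ be of cotangent type with $P=0$ or $N=0$. Then $\xi$ is isotopic to a structure transverse to the Seifert fibres. In particular, all its finite lifts are fillable.

**Proof:** Transverse structures are fillable (Lisca & Matić 2004; cf. Lisca & Stipsicz 2007a, §2), so only the first claim needs proof.

Give $\Sigma$ a metric with cylindrical ends. On $ST^*\Sigma$, add a small multiple $\epsilon\neq0$ of the Levi-Civita connexion form to the Liouville form. This deformation keeps the boundary convex with the same dividing set.

On the $i$th end, let $u$ be the coordinate along the boundary, $r\geq0$ the coordinate towards the core, and $t$ the fibre angle. Extend the form as
$$\alpha=a(r)(\cos t\,dr+\sin t\,du)+\epsilon\,(dt-\kappa(r)\,du).$$
The contact condition is
$$a^2-\epsilon(a'+a\kappa)\sin t+\epsilon^2\kappa'>0 .$$
Take $\kappa$ non-decreasing, zero near $0$ and equal to $\theta_i-1/r$ for large $r$. Take $a=\exp(-\int_0^r\kappa)$. The condition then holds. It survives cutting $a$ off to zero on a distant unit interval, because $a$ decays exponentially while $\kappa'=r^{-2}$. Beyond that interval, let $\kappa$ increase to $\theta_i$ at a finite value of $r$, and collapse the meridians there.

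The result is transverse to the fibres and hence tight. So it is of cotangent type, with some classes $P',N'$. If it is positively transverse, it induces $\mathfrak s_0$, and so $N'\in L$. Since $N'\geq0$ and $2q(N')=N'\cdot P'\le0$, Theorem 2.5 gives $N'=0$. The other sign of $\epsilon$ gives $P'=0$ in the same way. Either condition determines the surgery diagram. **QED**

**Lemma 6.4:** Let $X$ be rational and $\xi$ of cotangent type. Given a regular finite covering, let $S$ be the set of vertices $v$ for which $f_v$ does not lift to a closed curve. If every connected component of $S$ is pure, then the lift of $\xi$ is fillable.

**Proof:** The handles at a component $C$ of $S$ form a Stein domain $X_C$ as in Remark 6.1. If $C$ omits the centre, its chain lies in a Darboux ball of its own, and one takes a disc for $\Sigma$. Each $X_C$ is rational by Theorem 2.5, so Lemma 6.3 applies to it.

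The domain $X$ is obtained from the disjoint union of the $X_C$ by attaching Weinstein 0-handles, 1-handles and the 2-handles at the vertices outside $S$. Upside down, this cobordism consists of 2-handles attached to $Y$ along the $f_v$ with $v\notin S$, and of handles of higher index. The covering therefore extends over it. The lifted cobordism is Weinstein, and its concave boundary consists of finite coverings of the $\partial X_C$. These are fillable. **QED**

**Proof of Theorem 1.1 for $e<0$:** Assume that $Y$ has at least three singular fibres. A fibre of twisting zero lifts to one. So if either $c(\xi)$ or $c(\tilde\xi)$ is non-zero, then $\xi$ is tight and $t(\xi)<0$ by Lemma 4.1. By Lemma 4.3, $\xi$ is of cotangent type, and hence Stein fillable. This proves (a), and Proposition 6.2 proves (b).

For (c), suppose that $\delta(\tilde\xi)=0$. Adjoining the central fibre class to $\pi_1(\tilde Y)$ factors the covering as $\tilde Y\to Y'\to Y$. Regular fibres lift to closed curves in $Y'$, and $\tilde Y\to Y'$ is regular.

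The first step is to show that each component $V'\subset Y'$ over $V_i$ is tight. The covering $V'\to V_i$ is cyclic. Consider a string of consecutive vertices on the $i$th leg whose fibres do not lift to closed curves in $V'$. On a leg of $\tilde X$ over $V'$, this string and the intervening new vertices form a connected subset of the support of $R$. By Proposition 6.2, the string is pure.

Now take the cotangent disc bundle of an annulus, and attach the $i$th chain of handles along one boundary circle of that annulus. The boundary of the result is the union of $V_i$ and a solid torus with meridian $f_0$. Since $f_0$ lifts to $V'$, the covering extends over this closed manifold. The proof of Lemma 6.4 applies unchanged, with the maximal strings above as the components of $S$. So $V'$ embeds in a fillable manifold and is tight.

The preimage of $ST^*\Sigma$ in $Y'$ is $ST^*\Sigma'$, where $\Sigma'$ covers $\Sigma$. Each $\theta_i$ is multiplied by the degree of the corresponding boundary circle. Hence the lift of $\xi$ to $Y'$ is again of cotangent type.

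Apply Proposition 6.2 once more, now to the regular covering $\tilde Y\to Y'$. Each component of its set $S$ is the image of a connected subset of the support of its ramification divisor, and so is pure. By Lemma 6.4, $\tilde\xi$ is fillable, whence $c(\tilde\xi)\neq0$. **QED**

**Corollary 6.5:** Present a tight lens space as Legendrian surgery on a chain of unknots with smooth framings $-b_1,\dots,-b_l\le-2$ and consecutive linking numbers $+1$. Put
$$a_0=0,\qquad a_1=1,\qquad a_{j+1}=b_ja_j-a_{j-1}.$$
The lift to the $n$-fold covering is tight if and only if, after the unknots with $n\mid a_j$ are deleted, each remaining segment has stabilizations of at most one sign.

**Proof:** The class $f_1$ generates the fundamental group, and $f_j=a_jf_1$. So the remaining segments are the components of $S$. If they are pure, apply Lemma 6.4. If the lift is tight, its defect vanishes and Proposition 6.2 applies. **QED**

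**Example 6.6:** The lens space $L(56,15)$ has weights $(4,4,4)$ and $(a_1,a_2,a_3)=(1,4,15)$. The virtually overtwisted structure with rotation numbers $(2,0,2)$ thus lifts to a tight structure on the fourfold covering $L(14,1)$. Indeed, the covering extends over a Stein cobordism from two universally tight copies of $L(4,1)$. It follows that the sufficient condition $p<nq$ for overtwistedness, stated as Theorem 5 in the arXiv version of Fossati (2019), needs a further hypothesis.

## 7. Irregular Coverings

This section proves the four parts of Theorem 1.3 in turn.

**Proof of (a):** Let $X$ have a centre of weight $4$ and four leaves of weight $2$. On $Y=-\partial X$, take an adapted structure with all $\Gamma_v$ connected, where $\Gamma_0$ separates two holes from the other two. It is Stein fillable by Lemma 5.3(b).

Write the base orbifold as $(\mathbb R/\mathbb Z)^2/\pm1$, with $\Gamma_0$ the image of $\{\frac14\}\times\mathbb R/\mathbb Z$. Pull the fibration back along the map which triples the first coordinate. Over each cone point there is one sheet of local degree $1$ and one of local degree $2$. So $\tilde X$ has a centre of weight $12$, four leaves of weight $2$ and four leaves of weight $1$. Both manifolds are L-spaces by Theorem 2.5.

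The curve $\tilde\Gamma_0$ consists of three parallel circles, so $c(\tilde\xi)=0$ by Proposition 5.4(b). Since $n_0^+=n_0^-=2$, formula (4) gives $\tilde x\cdot\tilde E_v=1-\iota_v$ for all $v$. Orient each edge towards its negative end. Then
$$2q(\tilde x+l)-2q(\tilde x)=\sum_v(b_v-\deg v)(l_v^2-l_v)+\sum_{v\to w}\big((l_v-l_w)^2-(l_v-l_w)\big).$$
This is non-negative for all $l\in\tilde L$ and vanishes at $l=\tilde E$. By Lemma 3.2, $\delta(\tilde\xi)=0$. **QED**

**Proof of (b):** The Hantzsche–Wendt manifold $Y$ is a minimal L-space (see Roso 2023a, §7). It is the quotient of $\mathbb R^3$ by the group generated by
$$(x,y,z)\mapsto(x+\tfrac12,-y,-z),\qquad(x,y,z)\mapsto(-x,y+\tfrac12,\tfrac12-z).$$
For odd $k$, the form $\alpha_k=\cos(2\pi kz)\,dx-\sin(2\pi kz)\,dy$ descends to $Y$.

The structure $\xi=\ker\alpha_1$ bounds the quotient of $D^*T^2$ by the cotangent lifts of two glide reflections. This quotient has two singular points modelled on $\mathbb C^2/\pm1$. Replacing their neighbourhoods by copies of $D^*S^2$ gives a strong filling. So $\delta(\xi)=0$.

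The map $(x,y,z)\mapsto(x,y,5z)$ induces a fivefold self-covering which pulls $\alpha_1$ back to $\alpha_5$. The invariant forms
$$(1-s)\alpha_1+s\alpha_5+s(1-s)\sin(4\pi z)\,dz,\qquad0\le s\le1,$$
never vanish. Hence $\tilde\xi$ is homotopic to $\xi$, and $\delta(\tilde\xi)=0$.

On the embedded layer $T^2\times(0,\frac14)$, the planes of $\tilde\xi$ turn through $5\pi/2$. So $\tilde\xi$ has Giroux torsion, and $c(\tilde\xi)=0$ (Ghiggini, Honda & Van Horn-Morris 2007). **QED**

**Proof of (c):** *The contact manifold.* Let $-Y_0$ bound the plumbing with a centre of weight $3$ and three leaves of weight $2$. Take the adapted structure on $Y_0$ with all $\Gamma_v$ connected, where $\Gamma_0$ encircles the hole of the first leaf. It is Stein fillable by Lemma 5.3(b). By Lemma 5.2, it may be taken $T^2$-invariant on the three solid tori formed by the leaves and their necks.

Write $Y_0=V\cup K$, where $V$ is the first of these solid tori. Then $K$ is the twisted interval bundle over the Klein bottle. On $\partial V$ put
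$$\mu=2f_1-f_0,\qquad g=f_1-f_0,\qquad\lambda=f_1-2f_0 .$$
These are the meridian of $V$, a longitude of $V$, and the rational longitude of $K$.

With a suitable coorientation, the contact structure on $V$ is the kernel of $dt+\rho\,d\vartheta$. Here $t$ runs along $g$, $\vartheta$ runs along $\mu$, and $\rho\in[0,\rho_0]$ is the squared radius. Since $f_0=\mu-2g$, one may take $\rho_0$ close to $2$. By Moser's theorem, $V$ then contains two disjoint $g$-invariant copies of the same model with $\rho_0$ slightly greater than $\frac12$.

In each copy, remove $\{\rho<\frac13\}$ and collapse the characteristic leaves on the new boundary. This is a Legendrian surgery with smooth coefficient $-3$, because $\{\rho\le\frac12\}$ perturbs to the standard neighbourhood of a Legendrian knot of twisting $-2$. One obtains a Stein fillable manifold $(Y_1,\xi_1)$ with $Y_1=Q\cup K$. The piece $Q$ is Seifert fibred by $g$ over a disc with two cone points of order $3$. The contact form is invariant there. It is positive on $g$ and on the fibres of the two new leaves, which are the meridians of the surgery curves.

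*The covering.* The double covering $\tilde K$ of $K$ is an annulus times a circle. The lifted form is $f_0$-invariant, and $\alpha(f_0)$ vanishes along two essential circles of the annulus. So the planes are nowhere tangent to a suitable foliation of $\tilde K$ by vertical tori.

The deck involution fixes $f_0$ and negates $\lambda$. It therefore sends $g=\lambda+f_0$ to $-g'$, where $g'=\lambda-f_0$. One has
$$\mu+\lambda=3g,\qquad g+g'=2\lambda .$$
So $Q\cup\tilde K\cup Q$ bounds the following plumbing. Each copy of $Q$ is a vertex of weight $3$ with two leaves of weight $3$, and $\tilde K$ is a vertex of weight $2$ joining them. The second copy of $Q$ has fibre $g'$, so $\alpha$ is *negative* on its three plumbing fibres. This double covering of $Y_1$ is an L-space by Theorem 2.5. Hence so is $Y_1$ (Lidman & Manolescu 2018, Corollary 1.5).

Let $\tilde Q\to Q$ be induced by the cyclic triple covering of the base disc with opposite monodromies at the two cone points. It has three boundary tori, each mapped homeomorphically. Join each of them, through a copy of $\tilde K$, to a copy of $Q$. This gives a sixfold covering $\tilde Y_1\to Y_1$. In its plumbing, $\tilde Q$ is a vertex of weight $9$ with two leaves of weight $1$. Again $b_v\geq\deg v$ everywhere, so $\tilde Y_1$ is an L-space.

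Apply Lemma 3.2, treating the copies of $\tilde K$ as necks. The form is positive on the fibres of $\tilde Q$ and negative on those of the three outer copies of $Q$. Each outer copy contributes $-1+1+1$ to $x\cdot E$, so $x\cdot E=3$. By (1), $\operatorname{ex}(x)=\operatorname{ex}(x+E)+2$. Hence $\delta(\tilde\xi_1)\le-1$. **QED**

**Proof of (d):** Let $k=-\delta(\tilde\xi_1)$, a positive integer. Let $Y_2=L(k+3,1)$ carry the Stein fillable structure with one stabilization of one sign and $k$ of the other. By the first equality in (5), its lift to $S^3$ has defect $k$. That lift is therefore overtwisted.

Take $Y=Y_1\#Y_2$. Remove from $\tilde Y_1$ and from $S^3$ the preimages of the balls used to form the sum. Glue these two manifolds along one pair of boundary spheres, and cap the other spheres with punctured copies of $Y_2$ and $Y_1$ respectively. This gives a covering of $Y$ by the L-space
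$$\tilde Y=\tilde Y_1\;\#\;S^3\;\#\;(k+2)Y_1\;\#\;5Y_2 .$$
The defect is additive under connected sums, so the lift has defect $-k+k=0$. It is overtwisted on the summand $S^3$. **QED**

## 8. Bibliography

**Artin, M.** (1966). "On isolated rational singularities of surfaces." *Amer. J. Math.* 88.

**Ding, F. & Geiges, H.** (2004). "A Legendrian surgery presentation of contact 3-manifolds." *Math. Proc. Cambridge Philos. Soc.* 136.

**Ding, F. & Geiges, H.** (2009). "Handle moves in contact surgery diagrams." *J. Topol.* 2.

**Etnyre, J. & Honda, K.** (2002). "Tight contact structures with no symplectic fillings." *Invent. Math.* 148.

**Fossati, E.** (2019). *Topological constraints for Stein fillings of tight structures on lens spaces.* arXiv:1906.09162.

**Ghiggini, P.** (2006). "Ozsváth–Szabó invariants and fillability of contact structures." *Math. Z.* 253.

**Ghiggini, P.** (2008). "On tight contact structures with negative maximal twisting number on small Seifert manifolds." *Algebr. Geom. Topol.* 8.

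**Ghiggini, P., Honda, K. & Van Horn-Morris, J.** (2007). *The vanishing of the contact invariant in the presence of torsion.* arXiv:0706.1602.

**Ghiggini, P., Lisca, P. & Stipsicz, A.** (2006). "Classification of tight contact structures on small Seifert 3-manifolds with $e_0\geq0$." *Proc. Amer. Math. Soc.* 134.

**Giroux, E.** (2000). "Structures de contact en dimension trois et bifurcations des feuilletages de surfaces." *Invent. Math.* 141.

**Giroux, E.** (2001). "Structures de contact sur les variétés fibrées en cercles au-dessus d'une surface." *Comment. Math. Helv.* 76.

**Gompf, R.** (1998). "Handlebody construction of Stein surfaces." *Ann. of Math.* 148.

**Honda, K.** (2000a). "On the classification of tight contact structures I." *Geom. Topol.* 4.

**Honda, K.** (2000b). "On the classification of tight contact structures II." *J. Differential Geom.* 55.

**Lescop, C.** (2015). "On homotopy invariants of combings of three-manifolds." *Canad. J. Math.* 67.

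**Lidman, T. & Manolescu, C.** (2018). "Floer homology and covering spaces." *Geom. Topol.* 22.

**Lipman, J.** (1969). "Rational singularities, with applications to algebraic surfaces and unique factorization." *Publ. Math. IHÉS* 36.

**Lisca, P. & Matić, G.** (2004). "Transverse contact structures on Seifert 3-manifolds." *Algebr. Geom. Topol.* 4.

**Lisca, P. & Stipsicz, A.** (2007a). "Ozsváth–Szabó invariants and tight contact 3-manifolds, III." *J. Symplectic Geom.* 5.

**Lisca, P. & Stipsicz, A.** (2007b). "Contact Ozsváth–Szabó invariants and Giroux torsion." *Algebr. Geom. Topol.* 7.

**Lutz, R.** (1977). "Structures de contact sur les fibrés principaux en cercles de dimension trois." *Ann. Inst. Fourier* 27.

**Massot, P.** (2008). "Geodesible contact structures on 3-manifolds." *Geom. Topol.* 12.

**Matkovič, I.** (2018). "Classification of tight contact structures on small Seifert fibered L-spaces." *Algebr. Geom. Topol.* 18.

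**Némethi, A.** (2005). "On the Ozsváth–Szabó invariant of negative definite plumbed 3-manifolds." *Geom. Topol.* 9.

**Némethi, A.** (2017). "Links of rational singularities, L-spaces and LO fundamental groups." *Invent. Math.* 210.

**Ohta, H. & Ono, K.** (1999). "Simple singularities and topology of symplectically filling 4-manifold." *Comment. Math. Helv.* 74.

**Ozsváth, P. & Szabó, Z.** (2003). "Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary." *Adv. Math.* 173.

**Ozsváth, P. & Szabó, Z.** (2005). "Heegaard Floer homology and contact structures." *Duke Math. J.* 129.

**Ozsváth, P. & Szabó, Z.** (2006). "Holomorphic triangles and invariants for smooth four-manifolds." *Adv. Math.* 202.

**Pinkham, H.** (1977). "Normal surface singularities with $\mathbb C^*$ action." *Math. Ann.* 227.

**Roso, B.R.S.** (2023a). "Seiberg–Witten Floer spectra and contact structures." *J. Fixed Point Theory Appl.* 25. arXiv:2205.13059.

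**Roso, B.R.S.** (2023b). *On contact modulo $p$ L-space covers.* arXiv:2307.02552.

**Wu, H.** (2006). "Legendrian vertical circles in small Seifert spaces." *Commun. Contemp. Math.* 8.
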